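\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\title[Euclidean criteria for Gromov hyperbolicity]{Euclidean criteria for the Gromov hyperbolicity of arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a domain in $\R^n$ is Gromov hyperbolic in the quasihyperbolic metric if and only if any two of its points are either joined by an inner uniform curve or separated by a narrow neck. It suffices to test pairs of points at bounded relative distance, and this test determines the hyperbolicity constant up to a power. We also give a sufficient condition in terms of the complement. In $\R^3$ it says that a simply connected domain whose complement has bounded turning is Gromov hyperbolic. As a corollary we characterize the Gromov hyperbolic Denjoy domains in every dimension.
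\end{abstract}

\maketitle

\section{Introduction}

Gromov hyperbolicity of a domain $\Omega\subsetneq\R^n$ is defined through the geodesics of its quasihyperbolic metric $k$, and these can rarely be found. One would therefore like to recognize the property from the Euclidean shape of $\Omega$, or of its complement. In the plane this also decides the question for the Poincar\'e metric, since Buckley and Herron \cite{BuH} proved that the two metrics are Gromov hyperbolic in the same domains.

Bonk, Heinonen and Koskela \cite{BHK} showed that inner uniform domains are Gromov hyperbolic. The converse fails already for a strip. Balogh and Buckley \cite{BB} characterized hyperbolicity by a slice condition, and also by two properties of geodesics, the Gehring--Hayman inequality and ball separation; see \cite{KLM} for metric spaces. Guo, Huang and Wang \cite{GHW} recently proved that ball separation of geodesics is enough. In the plane, Karafyllia and Ntalampekos \cite{KN} identified the Gromov hyperbolic domains with the conformal images of uniform circle domains.

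H\"ast\"o, Lind\'en, Portilla, Rodr\'{\i}guez and Tour\'{\i}s \cite{HLPRT} asked for conditions that can be checked in practice. For Denjoy domains they reduced the problem to a small family of pairs of points, and obtained criteria in terms of the complement. We pursue both aims for arbitrary domains in all dimensions.

Let $\delta$ be the distance to the complement, $\sigma$ the inner length metric of $\Omega$, and $B_\sigma(z,r)$ a closed ball of $\sigma$. We say that $B_\sigma(z,r)$ is a \emph{neck} between $x,y\in\Omega$ if it meets every curve joining $x$ and $y$ in $\Omega$, and
\[
\sigma(z,x)\ge 10r,\qquad \sigma(z,y)\ge 10r .
\]
For $T>0$, let $\Phi(T)$ be the supremum of $k(x,y)$ over all pairs which have no neck between them and satisfy
\[
\sigma(x,y)\le T\min\{\delta(x),\delta(y)\}.
\]

\begin{theorem}\label{main}
For a domain $\Omega\subsetneq\R^n$ the following are equivalent.
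\begin{enumerate}
\item The metric $k$ is Gromov hyperbolic.
\item There is a constant $A$ such that any two points have a neck between them or are joined by an $A$-inner uniform curve.
\item $\Phi(T)=O(\log T)$ as $T\to\infty$.
\item $\Phi(T)\le T/100$ for some $T>0$.
\end{enumerate}
Under \textup{(4)}, $k$ is $16000\,T$-hyperbolic. If $k$ is $\Delta$-hyperbolic with $\Delta\ge1$, then $\Phi(T)\le C(n)\Delta^{n+2}\log(2+T)$ for all $T$.
\end{theorem}

So necks account for the whole difference between inner uniformity and hyperbolicity. That (1) implies (2) can also be deduced from \cite{BB}. The main points are the sufficiency of (4) and the polynomial bounds. Condition (4) involves a single value of $T$, and to verify it for a pair of points one may exhibit any sufficiently short curve. There is a gap: either $\Phi$ grows at most logarithmically, or $\Phi(T)>T/100$ for every $T$. Linear growth occurs for $\R^n\setminus\Z^n$. Condition (3) is a version of the inequality by which Gehring and Osgood \cite{GO} characterized uniform domains; see \cite{V1} for inner uniform domains.

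The classical criterion in terms of the complement is that simply connected plane domains are Gromov hyperbolic. This is false in $\R^3$, as a slab shows. Our second theorem extends the criterion to all dimensions. Call $E\subset\R^n$ \emph{$A$-linearly $m$-connected} if, for $0\le j\le m$, every continuous map of the sphere $S^j$ into $E\cap B(p,r)$ extends to a map of the $(j+1)$-ball into $E\cap B(p,Ar)$. For $m=-1$ there is no condition, and for $m=0$ this is bounded turning.

\begin{theorem}\label{top}
Let $\Omega\subsetneq\R^n$, $n\ge2$, be a domain with $H_1(\Omega;\Z/2)=0$ whose complement is $A$-linearly $(n-3)$-connected. Then $k$ is Gromov hyperbolic, with a constant depending only on $n$ and $A$.
\end{theorem}

The hypotheses are sufficient, but not necessary. They allow arbitrarily long thin tubes and outward cusps. Neither can be omitted when $n=3$: the slab is simply connected, and a planar square grid of lines has bounded turning, while its complement is not hyperbolic by the next result.

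\begin{corollary}\label{denjoy}
Let $E$ be a nonempty closed proper subset of a hyperplane $P\subset\R^n$, and put $G=P\setminus E$. Then $\R^n\setminus E$ is Gromov hyperbolic if and only if there is $c>0$ such that for all $z\in G$ and $0<r<\diam G$ some $w\in G$ satisfies $|w-z|\le r$ and $\delta(w)\ge cr$.
\end{corollary}

For $n=2$ this contains the first theorem of \cite{HLPRT} and its corollary on periodic domains. A complete characterization in that case was given in \cite{HPRT}.

\section{Definitions and notation}

We put $\delta(z)=\dist(z,\R^n\setminus\Omega)$ for all $z\in\R^n$. Open Euclidean balls are written $B(z,r)$. Euclidean length is denoted by $\ell$, and quasihyperbolic length by $\ell_k(\gamma)=\int_\gamma|dz|/\delta(z)$. The distances $\sigma$ and $k$ are the infima of $\ell$ and $\ell_k$ over curves in $\Omega$. The space $(\Omega,k)$ is proper and geodesic \cite{GO,BHK}, and geodesics always refer to $k$. We use the standard estimates
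\begin{equation}\label{lower}
k(x,y)\ge\log\Big(1+\frac{\sigma(x,y)}{\delta(x)}\Big)\ge\log\frac{\delta(y)}{\delta(x)}
\end{equation}
and
\begin{equation}\label{upper}
k(x,y)\le \frac{2|x-y|}{\delta(x)}\qquad\text{if }|x-y|\le\frac{\delta(x)}2 .
\end{equation}
The second one and a volume count give the following fact.

\begin{lemma}\label{cover}
Let $a\ge b>0$. The points with $\delta\ge b$ in a Euclidean ball of radius $a$ can be covered by $C(n)(a/b)^n$ closed $k$-balls of radius $1$.
\end{lemma}

The metric $k$ is \emph{$\Delta$-hyperbolic} if each side of every geodesic triangle lies within distance $\Delta$ of the other two. In that case the Gromov product $(p|q)_z=\frac12(k(z,p)+k(z,q)-k(p,q))$ satisfies
\begin{equation}\label{product}
(p|q)_z\ge\min\{(p|w)_z,(w|q)_z\}-c_0\Delta
\end{equation}
with an absolute constant $c_0$; see \cite[III.H.1]{BrH}.

A curve $\gamma$ from $x$ to $y$ is \emph{$A$-inner uniform} if $\ell(\gamma)\le A\sigma(x,y)$ and
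\[
\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\le A\delta(z)\qquad\text{for all }z\in\gamma .
\]

If $\Gamma$ is a closed curve, $|p-q|_\Gamma$ denotes the quasihyperbolic length of its shorter arc between two parameter values $p$ and $q$. We call $\Gamma$ a \emph{taut loop} if always $k(p,q)\ge|p-q|_\Gamma/4$. A taut loop is simple, so we identify its points with their parameters.

\section{Domains which are not Gromov hyperbolic}

We first show that such a domain contains long taut loops. Statements of this kind are known \cite{Bo,HM}, but we need a linear bound. The proof combines an isoperimetric argument in the spirit of Gromov and Wenger \cite{W} with the usual proof of geodesic stability \cite[III.H.1.7]{BrH}.

\begin{lemma}\label{loops}
If every taut loop has quasihyperbolic length at most $L$, then $k$ is $4\cdot24^3L$-hyperbolic.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be $1$-Lipschitz for $k$, with $f$ compactly supported. For a closed rectifiable curve put $I(\Gamma)=\int_\Gamma f\,dg$. Clearly $|I(\Gamma)|\le\ell_k(\Gamma)^2$. We claim that
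\begin{equation}\label{area}
|I(\Gamma)|\le L^{1/2}\ell_k(\Gamma)^{3/2}.
\end{equation}
Fix $l_0$, and let $M$ be the supremum of $|I|/\ell_k^{3/2}$ over closed curves with $0<\ell_k\le l_0$. We may assume $M>0$. The curves of a maximizing sequence meet the support of $f$, and their lengths are bounded below. By the Arzel\`a--Ascoli theorem the supremum is attained by a curve $\Gamma$. Let $l=\ell_k(\Gamma)$.

Suppose that $k(p,q)<t/4$, where $t=|p-q|_\Gamma\in(0,l/2]$. A geodesic from $p$ to $q$ splits $\Gamma$ into closed curves of lengths at most $5t/4$ and $l-3t/4$. Hence
\[
l^{3/2}\le(5t/4)^{3/2}+(l-3t/4)^{3/2}.
\]
The right side is convex in $t$. It equals $l^{3/2}$ at $t=0$, and $2(5/8)^{3/2}l^{3/2}<l^{3/2}$ at $t=l/2$. This contradiction shows that $\Gamma$ is taut. So $M\le l^{1/2}\le L^{1/2}$, which proves \eqref{area}.

Next let $\beta$ be a curve from $x$ to $y$ with $\ell_k(\beta[p,q])\le3k(p,q)$ for all $p,q\in\beta$. Let $\gamma$ be a geodesic from $x$ to $y$, and let $z\in\gamma$ maximize $D=k(z,\beta)$. Take $x',y'\in\gamma$ at distance $2D$ from $z$ on either side, stopping at an endpoint if it comes first. Join $x'$ and $y'$ to nearest points of $\beta$, and join those along $\beta$. Together with $\gamma[x',y']$ this gives a closed curve of length at most $4D+2D+18D=24D$. Apart from $\gamma[x',y']$, it stays at distance at least $D$ from $z$. For $f=\max\{D-k(z,\cdot),0\}$ and $g=k(x,\cdot)$ we therefore have $|I|=D^2$. By \eqref{area}, $D\le D_0:=24^3L$.

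Given $p\in\beta$, the connectedness of $\gamma$ provides a point of $\gamma$ within $D_0$ of both $\beta[x,p]$ and $\beta[p,y]$. It follows that $k(p,\gamma)\le4D_0$.

Finally, consider a geodesic triangle with vertices $x,y,u$, and let $p$ be a point of the side $[x,y]$ nearest to $u$. If $a\in[u,p]$ and $b\in[x,y]$, then $k(a,p)\le k(a,b)$ and $k(p,b)\le2k(a,b)$. So the preceding applies to $\beta=[u,p]\cup[p,x]$, and $[p,x]$ lies within $4D_0$ of $[u,x]$. Likewise $[p,y]$ lies within $4D_0$ of $[u,y]$.
\end{proof}

A long taut loop may pass through many Euclidean scales. The idea is to look at the smallest scale on which it comes back to itself.

\begin{proposition}\label{pair}
If $\Omega$ contains a taut loop $\Gamma$ with $\ell_k(\Gamma)\ge6K$, then $\Phi(21K)\ge K/4$.
\end{proposition}

\begin{proof}
Choose $a,b\in\Gamma$ which minimize $\rho=\sigma(a,b)$ subject to $|a-b|_\Gamma\ge K$. Then $\rho>0$. Join $a$ to $b$ by a curve $\alpha$ with $\ell(\alpha)\le1.1\rho$, and put $u(p)=\sigma(p,\alpha)$. A point $p\in\Gamma$ with $u(p)\le0.4\rho$ is at inner distance less than $\rho$ from $a$ or from $b$. By minimality, it is at distance less than $K$ from that point along $\Gamma$.

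Let $\beta\colon[0,l]\to\Omega$ be the longer arc of $\Gamma$ from $a$ to $b$, parametrized by quasihyperbolic length. Then $l\ge3K$, and $u>0.4\rho$ on $\beta[K,l-K]$. For $s\in[0.2\rho,0.4\rho]$, let $x_s$ be the last point of $\beta[0,K]$ with $u\le s$, and $y_s$ the first such point of $\beta[l-K,l]$. Thus $u(x_s)=u(y_s)=s$, and $u\ge s$ on $\beta[x_s,y_s]$. Both arcs of $\Gamma$ between $x_s$ and $y_s$ have length at least $K$. Hence
\[
k(x_s,y_s)\ge K/4,\qquad \sigma(x_s,y_s)\le1.9\rho .
\]

Put $\tau=\rho/(11K)$. The part of $\beta[0,K]\cup\beta[l-K,l]$ where $\delta<\tau$ has Euclidean length at most $2K\tau<0.2\rho$. Since $u$ is $1$-Lipschitz with respect to length, the image of this part under $u$ omits some $s\in[0.2\rho,0.4\rho]$. Fix this $s$, and write $x=x_s$, $y=y_s$. Then $\delta(x),\delta(y)\ge\tau$, so
\[
\sigma(x,y)\le21K\min\{\delta(x),\delta(y)\}.
\]

It remains to exclude a neck $B_\sigma(z,r)$ between $x$ and $y$. Join $x$ and $y$ to $\alpha$ by curves of length less than $s+r$, and complete them by a subarc of $\alpha$ to a curve from $x$ to $y$. The neck meets this curve at a point $q$. It also meets $\beta[x,y]$, so $u(q)\ge s-2r$.

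If $q$ is on one of the two joining curves, it is therefore within $3r$ of $x$ or $y$. If $q\in\alpha$, then $s\le2r$ and $\rho\le10r$, so $q$ is within $0.55\rho+s+r\le8.5r$ of $x$ or $y$. In both cases $z$ is at inner distance less than $10r$ from $x$ or $y$, a contradiction.
\end{proof}

\section{Domains which are Gromov hyperbolic}

In this section $k$ is $\Delta$-hyperbolic and $\Delta\ge1$. The next lemma plays exponential divergence of geodesics against the polynomial count of Lemma~\ref{cover}.

\begin{lemma}\label{escape}
There is an integer $2\le R\le C(n)\Delta\log(2\Delta)$ with the following property. Let $z$ lie on a geodesic from $x$ to $y$, and let $\beta$ be any curve from $x$ to $y$. Let $Z$ be a closed subset of $\Omega$, contained in a closed Euclidean ball of radius $3s$. Suppose that every curve from $z$ to $\beta$ has Euclidean length at least $s$ in $Z$. Then some $p\in Z$ satisfies
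\[
k(z,p)\le R,\qquad\delta(p)\ge s/(2R).
\]
\end{lemma}

\begin{proof}
Put $\theta(p,q)=2^{-(p|q)_z/(2c_0\Delta)}$. By \eqref{product}, the value of $\theta$ at the ends of a chain with at most three links is at most twice its largest value on a link. This gives Frink's inequality
\begin{equation}\label{frink}
\theta(q_0,q_N)\le2\sum_{i=1}^N\theta(q_{i-1},q_i).
\end{equation}
Indeed, choose a link such that the sums before and after it are each at most half of the total, and use induction on $N$.

Suppose that the conclusion fails. Let $q\in\beta$, and let $\eta$ be a geodesic from $z$ to $q$, parametrized by quasihyperbolic length. Its Euclidean length in $Z$ is the integral of $\delta(\eta(t))$ over the times when $\eta(t)\in Z$. The times $t\le R$ contribute less than $s/2$, and $\int_R^\infty st^{-2}\,dt\le s/2$. So $\eta$ meets, for some integer $m\ge R$, the set
\[
Z_m=\{p\in Z:\ m<k(z,p)\le m+1,\ \delta(p)\ge s/(m+1)^2\}.
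\]
As $\beta$ is compact, only finitely many $m$ occur.

By Lemma~\ref{cover}, $Z_m$ is covered by $C(n)m^{2n}$ unit $k$-balls, each of which meets $Z_m$. To the centre $w$ of such a ball attach the closed set
\[
S_w=\{q\in\beta:\ k(z,w)+k(w,q)\le k(z,q)+2\}.
\]
These sets cover $\beta$. For $q,q'\in S_w$ we have $(q|q')_z\ge k(z,w)-2\ge m-3$. Since $\beta$ is connected, there is a chain of distinct sets $S_w$ leading from $x$ to $y$ in which consecutive sets intersect. Now $(x|y)_z=0$, so \eqref{frink} gives
\[
1\le C(n)\sum_{m\ge R}m^{2n}\,2^{-(m-3)/(2c_0\Delta)} .
\]
This is false if $R$ is a large enough multiple of $\Delta\log(2\Delta)$.
\end{proof}

\begin{lemma}\label{thick}
Let $z$ be an interior point of a geodesic from $x$ to $y$. Put $D=\sigma(x,y)$ and $s(z)=\min\{\sigma(z,x),\sigma(z,y)\}$.
\begin{enumerate}
\item[(a)] If $\sigma(z,x)\ge3D$, there is a point $p$ with $k(z,p)\le R$, $\sigma(p,x)\le3D$ and $\delta(p)\ge D/(2R)$.
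\item[(b)] If there is no neck between $x$ and $y$, there is a point $p$ with $k(z,p)\le R$, $\sigma(p,z)\le s(z)/10$ and $\delta(p)\ge s(z)/(20R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{escape} with a curve $\beta$ of length less than $2D$, with $Z=\{2D\le\sigma(x,\cdot)\le3D\}$ and $s=D$. For (b), the ball $Z=B_\sigma(z,s(z)/10)$ is not a neck, so some curve $\beta$ from $x$ to $y$ avoids it. Apply Lemma~\ref{escape} with $s=s(z)/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{(4) implies (1).} Take $K=T/21$ in Proposition~\ref{pair}. Since $K/4>T/100$, every taut loop is shorter than $2T/7$. By Lemma~\ref{loops}, $k$ is $16000\,T$-hyperbolic.

\smallskip
\emph{(1) implies (3).} Let $x,y$ be a pair as in the definition of $\Phi(T)$, and let $z$ lie on a geodesic $\gamma$ joining them. If $s(z)\le D/(2T)$, then $z$ is within $k$-distance $1$ of $x$ or $y$, by \eqref{upper}. Otherwise, by Lemma~\ref{thick}, $z$ is within $k$-distance $R$ of one of the sets
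\[
\{p\in B(x,2t)\cup B(y,2t):\ \delta(p)\ge t/(40R)\},
\]
where $t=3D\cdot2^{-i}$ with $i\ge0$, and either $i=0$ or $t\ge D/(2T)$. By Lemma~\ref{cover}, these sets together are covered by $C(n)R^n\log(2+T)$ unit $k$-balls. A geodesic has length at most $2R+2$ in a ball of radius $R+1$. Therefore
\[
k(x,y)\le C(n)R^{n+1}\log(2+T)\le C(n)\Delta^{n+2}\log(2+T).
\]

\smallskip
\emph{(1) implies (2).} Here constants may depend on $n$ and $\Delta$. We first show that every geodesic $\gamma$ from $x$ to $y$ satisfies
\begin{equation}\label{diam}
\gamma\subset B_\sigma(x,C\sigma(x,y)).
\end{equation}
If $\delta(x)\ge2D$, this follows from \eqref{upper} and \eqref{lower}. If $\delta(x)<2D$, the point $p$ of Lemma~\ref{thick}(a) has $\delta(p)\le5D$, and so $\sigma(z,p)\le5De^R$.

Suppose now that there is no neck between $x$ and $y$. By Lemma~\ref{thick}(b) and \eqref{lower}, $\delta(z)\ge c\,s(z)$ on $\gamma$. For $t>0$, the set $\{z\in\gamma:t/2<s(z)\le t\}$ is covered by a bounded number of balls $B(w,ct/4)$ with $\delta(w)\ge ct/2$. Between two visits to such a ball, $\gamma$ has quasihyperbolic length at most $ct/\delta(w)\le2$. By \eqref{lower}, its Euclidean length there is at most $Ct$. Summing over dyadic $t$, we get
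\[
\ell(\{z\in\gamma:s(z)\le t\})\le Ct .
\]
With \eqref{diam} this gives $\ell(\gamma)\le CD$. If, say, $s(z)=\sigma(z,x)$, we apply \eqref{diam} to $\gamma[x,z]$ and obtain $\ell(\gamma[x,z])\le Cs(z)\le C\delta(z)$. Thus $\gamma$ is inner uniform.

\smallskip
\emph{(2) implies (3).} On an $A$-inner uniform curve, at length $t$ from the nearer endpoint $x$, we have $(2A+1)\delta\ge\delta(x)+t$. Integration gives $\Phi(T)\le2(2A+1)\log(1+AT)$.

\smallskip
Finally, (3) clearly implies (4).
\end{proof}

\section{On the topology of the complement}

Topological arguments produce separating sets of small diameter, and these need not be small for $\sigma$. We therefore redo Proposition~\ref{pair} for the metric
\[
d(p,q)=\inf\{\diam\gamma:\ \gamma\text{ joins $p$ and $q$ in }\Omega\},
\]
which induces the usual topology on $\Omega$.

\begin{lemma}\label{routes}
Let $\Gamma$ be a taut loop with $\ell_k(\Gamma)\ge6K$, and let $N\ge1$ be an integer. There are $r>0$, points $x,y$ with $k(x,y)\ge K/4$, and curves $\alpha$ and $\beta$ from $x$ to $y$ in $\Omega$, such that $\alpha$ consists of three consecutive pieces $\alpha_1,\alpha_0,\alpha_2$ and
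\begin{enumerate}
\item[(i)] $\ell_k(\alpha_1)+\ell_k(\alpha_2)\le2K/N$, and $\alpha_1,\alpha_2$ have diameter at least $r$;
\item[(ii)] $\diam\alpha_0\le24Nr$ and $d(\alpha_0,\beta)\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho>0$ be the minimum of $d(p,q)$ over $p,q\in\Gamma$ with $|p-q|_\Gamma\ge K$. Join a minimizing pair by a curve of diameter less than $2\rho$, and divide it into consecutive pieces of diameter less than $\rho/3$. Let $M_i$ be the set of points of $\Gamma$ at $d$-distance less than $\rho/3$ from the $i$th piece. By minimality, any two points of $M_i$ are less than $K$ apart along $\Gamma$.

Take the first $i$ such that $M_1\cup\dots\cup M_i$ contains points $a,b$ with $|a-b|_\Gamma\ge K$. We may assume that $a\in M_1\cup\dots\cup M_{i-1}$ and $b\in M_i$. Connect $a$ and $b$ to the first $i$ pieces by curves of diameter less than $\rho/3$. Let $U_0$ be the union of these two curves and the first $i$ pieces. It is path connected, and $\diam U_0<3\rho$. Moreover, every $p\in\Gamma$ with $d(p,U_0)<\rho/3$ is less than $K$ from $a$ or $b$ along $\Gamma$. If $p$ is near one of the pieces this holds by the choice of $i$, and if it is near a connecting curve it holds by the minimality of $\rho$.

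Put $r=\rho/(6N)$ and $U_{j+1}=\{p\in\Omega:d(p,U_j)<r\}$. For $1\le j\le2N$ the set $U_j$ is open and path connected, and has diameter at most $4\rho=24Nr$. Let $\gamma\colon[0,l]\to\Omega$ be the longer arc of $\Gamma$ from $a$ to $b$, parametrized by quasihyperbolic length. Then $\gamma[K,l-K]$ avoids $U_{2N}$. Set
\[
t_j=\sup\{t\le K:\gamma(t)\in U_j\},\qquad t_j'=\inf\{t\ge l-K:\gamma(t)\in U_j\}.
\]
For some $j\in\{0,2,\dots,2N-2\}$ we have $(t_{j+2}-t_j)+(t_j'-t_{j+2}')\le2K/N$.

Let $x=\gamma(t_{j+2})$, $y=\gamma(t_{j+2}')$ and $\beta=\gamma[t_{j+2},t_{j+2}']$. Then $\beta$ avoids $U_{j+2}$, and $|x-y|_\Gamma\ge K$. Let $\alpha_1$ follow $\gamma$ from $x$ to $\gamma(t_j)$, and let $\alpha_2$ follow $\gamma$ from $\gamma(t_j')$ to $y$. The points $\gamma(t_j)$ and $\gamma(t_j')$ lie in $U_{j+1}$, and we take for $\alpha_0$ a curve joining them there. Since $d(U_{j+1},\Omega\setminus U_{j+2})\ge r$, all the assertions follow.
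\end{proof}

We use intersection numbers modulo $2$ of singular chains in $\R^n$ \cite[Chapter X]{ST}. The number $a\cdot b$ is defined for chains of complementary dimensions when neither meets the boundary of the other. It is bilinear, vanishes for disjoint chains, and is invariant under homotopies during which it remains defined. Also $\partial W\cdot b=W\cdot\partial b$ if $\partial W$ misses $\partial b$. Pushing cycles into the complement, as we do below, is a device from V\"ais\"al\"a's metric duality theory \cite{V2}.

\begin{proof}[Proof of Theorem~\ref{top}]
Write $E=\R^n\setminus\Omega$. The constants $c$ and $C$ depend only on $n$ and $A$. Suppose that there is a taut loop of length at least $6K$. Take the data of Lemma~\ref{routes}, with $N$ to be chosen later, and put $\kappa=\ell_k(\alpha_1)+\ell_k(\alpha_2)$. We shall prove that
\begin{equation}\label{goal}
k(x,y)\le C(\kappa+N^n).
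\end{equation}
This gives $K/4\le2CK/N+CN^n$. Choosing $N\ge16C$, we obtain a bound for $K$, and Lemma~\ref{loops} finishes the proof.

Define
\[
g(z)=\min\Big\{r,\ \min_{p\in\alpha_1\cup\alpha_2}\big(\delta(p)+|z-p|\big)\Big\}.
\]
This function is $1$-Lipschitz and has a positive lower bound. For a small $c>0$, fixed below, consider the compact subset of $\Omega$
\[
G=\{z:\ \dist(z,\alpha_0)\le2r,\ \delta(z)\ge c\,g(z)\}.
\]

\smallskip
\emph{Step 1: the set $Y=\alpha_1\cup G\cup\alpha_2$ is covered by $C(\kappa+N^n)$ unit $k$-balls.}
This is clear for $\alpha_1\cup\alpha_2$. For $G\cap\{g>r/2\}$ it follows from Lemma~\ref{cover}. Let $t=2^{-i}r$ with $i\ge1$. The set $G\cap\{t/2<g\le t\}$ lies within distance $t$ of
\[
P_t=\{p\in\alpha_1\cup\alpha_2:\delta(p)\le t\}.
\]
By Lemma~\ref{cover} it is covered by $Cm_t$ unit balls, where $m_t$ is the size of a maximal $t$-separated subset of $P_t$. By (i), the ball of radius $t/2$ about each of these $m_t$ points contains length at least $t/2$ of $\alpha_1\cup\alpha_2$, and $\delta\le2t$ there. Hence
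\[
\sum_tm_t\le\sum_t\frac2t\,\ell\big((\alpha_1\cup\alpha_2)\cap\{\delta\le2t\}\big)\le8\kappa .
\]

\smallskip
\emph{Step 2: a separating surface.}
Take a grid of closed cubes whose diameter is much smaller than $c\inf g$. Consider the cubes which meet $Y$; each lies within $k$-distance $1$ of $Y$. Let $X$ be the component of their union which contains $\alpha_1$. If $X$ meets $\alpha_2$, then it contains $\alpha_2$, and Step 1 gives \eqref{goal}. We assume that $X$ does not meet $\alpha_2$, and derive a contradiction.

Let $\Sigma$ be the boundary modulo $2$ of the sum of the cubes in $X$. It is disjoint from $Y$, and $\Sigma\cdot\alpha=1$. Let $\Sigma'$ be the sum of those faces of $\Sigma$ which are within distance $r$ of $\alpha_0$. The other faces miss $\alpha$, so $\Sigma'\cdot\alpha=1$. As $\Sigma'$ misses $G$, we have $\delta<cg$ on $\Sigma'$.

\smallskip
\emph{Step 3: pushing its skeleton into $E$.}
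Send each vertex of $\Sigma'$ to a nearest point of $E$. By the linear $(n-3)$-connectedness of $E$, this map extends cell by cell to a map of the $(n-2)$-skeleton into $E$. Extend it over each face by convexity. We get a continuous map $\psi\colon\Sigma'\to\R^n$ with
\[
|\psi(z)-z|\le A_1c\,g(z),
\]
where $A_1\ge1$ depends only on $n$ and $A$. Fix $c=1/(100A_1)$.

For each face $F$ of $\Sigma'$, choose $z_F\in F$ and put $B_F=B(z_F,g(z_F)/10)$. This ball contains $F$ and $\psi(F)$. It misses $\alpha_1\cup\alpha_2$, for a point $p$ of these curves in $B_F$ would give
\[
g(z_F)\le\delta(p)+|z_F-p|\le\delta(z_F)+2|z_F-p|<g(z_F).
\]
Also $\partial\Sigma'$ is at distance more than $r$ from $\alpha_0$. So the linear homotopy from the identity to $\psi$ keeps $\Sigma'$ off $\{x,y\}$, and keeps $\partial\Sigma'$ off $\alpha$. Therefore $\psi(\Sigma')\cdot\alpha=1$. Since $\psi(\partial F)\subset E$, each number $\psi(F)\cdot\alpha$ is defined. We fix a face with
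\begin{equation}\label{odd}
\psi(F)\cdot\alpha=1 .
\end{equation}

\smallskip
\emph{Step 4: the contradiction.}
Let $V$ be the union of the components of $\Omega\cap B_F$ which meet $\alpha$. Each of them meets $\alpha_0$ and has diameter less than $r$. By (ii), $V$ misses $\beta$. The set $S=\psi(F)\cap V$ is closed in $\Omega$, so $V$ and $\Omega\setminus S$ form an open cover of $\Omega$.

Since $H_1(\Omega;\Z/2)=0$, after subdivision we can write $\alpha+\beta=\partial W_1+\partial W_2$, with $2$-chains $W_1$ in $V$ and $W_2$ in $\Omega\setminus S$. The chain
\[
\alpha+\partial W_1=\beta+\partial W_2
\]
is carried both by $\alpha\cup V$ and by $\Omega\setminus S$. As $\psi(F)\cap(\alpha\cup V)=S$, this chain misses $\psi(F)$. Consequently
\[
\psi(F)\cdot\alpha=\psi(F)\cdot\partial W_1=\psi(\partial F)\cdot W_1=0,
\]
because $\psi(\partial F)\subset E$ and $W_1$ lies in $\Omega$. This contradicts \eqref{odd}.
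\end{proof}

\section{Denjoy domains}

\begin{proof}[Proof of Corollary~\ref{denjoy}]
Suppose that $\Omega=\R^n\setminus E$ is Gromov hyperbolic, so that $a=\Phi(2)$ is finite. Let $z\in G$ and $r<\frac12\diam G$, and choose $z'\in G$ with $|z'-z|\ge r$. Put $x=z+re$ and $y=z-re$, where $e$ is a unit normal of $P$.

A neck of radius $t$ between $x$ and $y$ would meet the segment $[x,y]$ at a point at least $9t$ from both ends. That point is at distance at least $9t/\sqrt2>2t$ from $[x,z']\cup[z',y]$, which the neck must also meet. So there is no neck, and $k(x,y)\le a$.

If $\delta(z)\ge r$, put $w=z$. Otherwise $r\le\delta(x)\le2r$, and we let $w$ be a point where a geodesic from $x$ to $y$ crosses $G$. By \eqref{lower}, in both cases $|w-z|\le3e^ar$ and $\delta(w)\ge e^{-a}r$. Replacing $r$ by $r/(3e^a)$ gives the stated condition.

Conversely, assume the condition. If $p,q\in\Omega$ lie in the same closed half-space bounded by $P$, then
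\begin{equation}\label{side}
k(p,q)\le C\log\Big(2+\frac{|p-q|}{\min\{\delta(p),\delta(q)\}}\Big).
\end{equation}
To see this, move both points a distance $|p-q|$ perpendicularly away from $P$, and join them by a segment.

Let $T\ge1$, let $x,y$ be a pair as in the definition of $\Phi(T)$, and put $D=\sigma(x,y)$. By \eqref{side} we may assume that $x$ and $y$ are on opposite sides of $P$. Some $z\in G$ is within $2D$ of both.

We claim that $r=\diam G$ is at least $D/(11T)$. Otherwise $G\subset B_\sigma(z,r)$ and $\delta(z)\le r$, while $\delta(x),\delta(y)>11r$. Then $B_\sigma(z,r)$ would be a neck between $x$ and $y$.

The condition now provides $w\in G$ with $|w-z|\le D$ and $\delta(w)\ge cD/(22T)$. Applying \eqref{side} to $x,w$ and to $w,y$, we get $\Phi(T)=O(\log T)$. Theorem~\ref{main} completes the proof.
\end{proof}

\begin{thebibliography}{HLPRT}

\bibitem[BB]{BB} Z. M. Balogh and S. M. Buckley, Geometric characterizations of Gromov hyperbolicity, \emph{Invent. Math.} 153 (2003), 261--301.

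\bibitem[Bo]{Bo} M. Bonk, Quasi-geodesic segments and Gromov hyperbolic spaces, \emph{Geom. Dedicata} 62 (1996), 281--298.

\bibitem[BHK]{BHK} M. Bonk, J. Heinonen and P. Koskela, Uniformizing Gromov hyperbolic spaces, \emph{Ast\'erisque} 270 (2001).

\bibitem[BrH]{BrH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BuH]{BuH} S. M. Buckley and D. A. Herron, Quasihyperbolic geodesics are hyperbolic quasi-geodesics, \emph{J. Eur. Math. Soc.} 22 (2020), 1917--1970.

\bibitem[GO]{GO} F. W. Gehring and B. G. Osgood, Uniform domains and the quasi-hyperbolic metric, \emph{J. Analyse Math.} 36 (1979), 50--74.

\bibitem[GHW]{GHW} C.-Y. Guo, M. Huang and X. Wang, Gromov hyperbolicity III: An improved geometric characterization and its applications, arXiv:2509.10403.

\bibitem[HLPRT]{HLPRT} P. H\"ast\"o, H. Lind\'en, A. Portilla, J. M. Rodr\'{\i}guez and E. Tour\'{\i}s, Gromov hyperbolicity of Denjoy domains with hyperbolic and quasihyperbolic metrics, arXiv:0806.0097.

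\bibitem[HPRT]{HPRT} P. H\"ast\"o, A. Portilla, J. M. Rodr\'{\i}guez and E. Tour\'{\i}s, Gromov hyperbolic equivalence of the hyperbolic and quasihyperbolic metrics in Denjoy domains, \emph{Bull. London Math. Soc.} 42 (2010), 282--294.

\bibitem[HM]{HM} D. Hume and J. M. Mackay, Poorly connected groups, \emph{Proc. Amer. Math. Soc.} 148 (2020), 4653--4664.

\bibitem[KN]{KN} C. Karafyllia and D. Ntalampekos, Uniformization of Gromov hyperbolic domains by circle domains, arXiv:2405.13782.

\bibitem[KLM]{KLM} P. Koskela, P. Lammi and V. Manojlovi\'c, Gromov hyperbolicity and quasihyperbolic geodesics, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014), 975--990.

\bibitem[ST]{ST} H. Seifert and W. Threlfall, \emph{A textbook of topology}, Academic Press, 1980.

\bibitem[V1]{V1} J. V\"ais\"al\"a, Relatively and inner uniform domains, \emph{Conform. Geom. Dyn.} 2 (1998), 56--88.

\bibitem[V2]{V2} J. V\"ais\"al\"a, Metric duality in Euclidean spaces, \emph{Math. Scand.} 80 (1997), 249--288.

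\bibitem[W]{W} S. Wenger, Gromov hyperbolic spaces and the sharp isoperimetric constant, \emph{Invent. Math.} 171 (2008), 227--255.

\end{thebibliography}

\end{document}
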